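# Knop's eigenvalue and vanishing theorems in type BC and at the elliptic level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knop proved that the nonsymmetric interpolation Macdonald polynomials are joint eigenfunctions of inhomogeneous Cherednik operators, and deduced their extra vanishing. We extend both theorems to type $BC_n$ and recover the originals as a limit. As consequences we obtain extra vanishing, in every rank, for the polynomials of Disveld, Koornwinder and Stokman, and a binomial formula for nonsymmetric Koornwinder polynomials. The construction works at the elliptic level, where for generic parameters we determine exactly which interpolation points are zeros.

## 1. Introduction

### 1.1 What was known

The main theorem of [Kn] (Theorem 3.6) concerns the interpolation polynomials $E^\natural_\lambda$, $\lambda\in\mathbb N^n$, also introduced by Sahi [S1]. Write $\lambda^\natural$ for Knop's nodes. Put $\Delta f(z)=f(z_n/q,z_1,\dots,z_{n-1})$ and $\Phi=(z_n-t^{1-n})\Delta$, and let $H_i$ be the Hecke operators recalled below. The theorem says

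$$z_i^{-1}\,(1+H_i\cdots H_{n-1}\Phi H_1\cdots H_{i-1})\,E^\natural_\lambda=(\lambda^\natural_i)^{-1}E^\natural_\lambda. \tag{1}$$

From it Knop deduced the extra vanishing theorem [Kn, Theorem 4.5]. Later work in type $A$ gave a binomial formula [S2], duality [SS] and combinatorial formulas [BW].

The *symmetric* theory goes two levels higher. Okounkov [Ok] constructed $BC_n$ interpolation polynomials and proved a binomial formula for Koornwinder polynomials. Rains [R1] found difference equations for them that shift a parameter. Rains [R2] and Coskun–Gustafson [CG] constructed elliptic versions.

To my knowledge, the best *nonsymmetric* result beyond type $A$ is due to Disveld, Koornwinder and Stokman [DKS]. They proved existence and uniqueness of interpolation Laurent polynomials $G_\alpha$, $\alpha\in\mathbb Z^n$, which symmetrize to Okounkov's polynomials. They identified commuting Cherednik-type eigenoperators as the missing ingredient. They left open a binomial formula for nonsymmetric Koornwinder polynomials, and conjectured extra vanishing from computations in rank two. We address these three problems.

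### 1.2 Notation

The affine Weyl group $W=\langle s_0,\dots,s_n\rangle$ acts on $\mathbb Z^n$ and on $x=(x_1,\dots,x_n)$. For $0<i<n$, $s_i$ swaps positions $i$ and $i+1$, while

$$s_0:\ \alpha_1\mapsto-1-\alpha_1,\ \ x_1\mapsto 1/(qx_1);\qquad s_n:\ \alpha_n\mapsto-\alpha_n,\ \ x_n\mapsto1/x_n .$$

Let $W_0=\langle s_1,\dots,s_n\rangle$, let $\alpha^+$ be the partition in $W_0\alpha$, and put $|\alpha|=\sum|\alpha_i|$.

Call $i$ an *ascent* of $\alpha$, and a *descent* of $s_i\alpha$, in these cases:

- $i=0$ and $\alpha_1\ge0$;
- $0<i<n$ and $\alpha_i<\alpha_{i+1}$;
- $i=n$ and $\alpha_n<0$.

These are the ascents of $W/W_0=\mathbb Z^n$ for the alcove $-\frac12<v_1<\dots<v_n<0$. So chains of ascents from $0$ to $\alpha$ are the reduced words of the shortest $u_\alpha\in W$ with $u_\alpha0=\alpha$. Put $\ell(\alpha)=\ell(u_\alpha)$.

Let $d(m)=2m$ for $m\ge0$ and $d(m)=-2m-1$ for $m<0$. Put $d(\alpha)=\sum d(\alpha_i)$. Define a bijection $\mathbb Z\times\{1,\dots,n\}\to\mathbb N$ by

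$$Y(m,i)=\begin{cases}n\,d(m)+n-i,&m\ge0,\\ n\,d(m)+i-1,&m<0.\end{cases}$$

We view $\alpha$ as $n$ *particles* on the *sites* $Y(\alpha_i,i)$. The *rank* $k_i(\alpha)$ is the number of particles below $Y(\alpha_i,i)$.

**Definition.** $\alpha\preceq\beta$ if, for every $k$, the particle of rank $k$ in $\alpha$ is not higher than the particle of rank $k$ in $\beta$.

This partial order implies $\alpha^+\subseteq\beta^+$. On $\mathbb N^n$ it is Knop's order.

The *node* $\bar\alpha$ is given by

$$\bar\alpha_i=q^{\alpha_i}\,(a\,t^{k_i(\alpha)})^{\epsilon_i},\qquad \epsilon_i=1\text{ if }\alpha_i\ge0,\quad \epsilon_i=-1\text{ if }\alpha_i<0 .$$

These are the nodes of [DKS] in the principal specialization, with $s=a$. The polynomial $G_\alpha$ is the unique element of $\operatorname{span}\{x^\gamma:|\gamma|\le|\alpha|\}$ with $G_\alpha(\bar\beta)=\delta_{\alpha\beta}$ for $|\beta|\le|\alpha|$.

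An ascent $i\in\{0,n\}$ raises one particle by one site. Swapping two unequal adjacent entries moves two particles by one site each: *a nonnegative entry goes up when moved left, and a negative entry goes up when moved right.* No particle changes rank. Hence

$$\overline{s_i\alpha}=s_i\bar\alpha\ \text{ if }s_i\alpha\ne\alpha,\qquad \bar\alpha_i=t\bar\alpha_{i+1}\ \text{ if }\alpha_i=\alpha_{i+1},\qquad\bar\alpha_n=a\ \text{ if }\alpha_n=0. \tag{2}$$

Write $\gamma\le\alpha$ if all partial sums of $\alpha-\gamma$ are nonnegative. Write $\gamma\trianglelefteq\alpha$ if $\gamma^+<\alpha^+$, or if $\gamma^+=\alpha^+$ and $\gamma\le\alpha$.

Let $\mathcal P=\mathbb Q(q,t,a)[x_1^{\pm1},\dots,x_n^{\pm1}]$. Knop's Hecke operators are

$$H_i=t+\frac{x_i-tx_{i+1}}{x_i-x_{i+1}}(s_i-1),\qquad \bar H_i=H_i+1-t=tH_i^{-1}.$$

They satisfy

$$H_i\,x_i^{-1}=x_{i+1}^{-1}\bar H_i,\qquad H_i\,x_{i+1}=x_i\bar H_i. \tag{3}$$

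### 1.3 New results

For $1\le i\le n$ put

$$D_i^+=(1-s_n)(1-ax_n)H_{n-1}\cdots H_i,\qquad D_i^-=(1-s_0)H_1\cdots H_{i-1}.$$

Let $(\xi_i^+(\alpha),\xi_i^-(\alpha))$ be $(\bar\alpha_i,0)$ if $\alpha_i\ge0$, and $(0,\bar\alpha_i^{-1})$ if $\alpha_i<0$.

**Theorem 1 (eigenoperators).** *There is a unique family $N_\alpha\in\mathcal P$, $\alpha\in\mathbb Z^n$, with $N_0=1$ and, for every ascent $i$ of $\alpha$,*

$$N_{s_i\alpha}=\begin{cases}(1-\bar\alpha_1/x_1)N_\alpha,&i=0,\\ (1-x_n/\bar\alpha_n)N_\alpha,&i=n,\\ H_iN_\alpha,&\alpha_i<0\le\alpha_{i+1},\\ \Big(H_i+\dfrac{(t-1)\bar\alpha_i}{\bar\alpha_{i+1}-\bar\alpha_i}\Big)N_\alpha,&\text{otherwise.}\end{cases}$$

*It is a basis of $\mathcal P$ with the following properties.*

*(a) Up to a scalar, $N_\alpha$ is the unique solution in $\mathcal P$ of*

$$D_i^+f=\xi_i^+(\alpha)\,D_i^+(x_i^{-1}f),\qquad D_i^-f=\xi_i^-(\alpha)\,D_i^-(x_if)\qquad(1\le i\le n). \tag{4}$$

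*(b) For each $f\in\mathcal P$ there is a unique $g=\Xi_i^\pm f\in\mathcal P$ with $D_i^\pm(x_i^{\mp1}g)=D_i^\pm f$ and $D_i^\mp g=0$. The $2n$ operators $\Xi_i^\pm$ commute, and $\Xi_i^\pm N_\alpha=\xi_i^\pm(\alpha)N_\alpha$.*

As $a\to\infty$, equations (4) yield (1); see §8. The $\Xi_i^\pm$ are quotients of difference-reflection operators. This is unavoidable already for $n=1$; see the remark in §6.

**Theorem 2 (extra vanishing).**

*(a) $N_\alpha(\bar\beta)=0$ unless $\alpha\preceq\beta$, and $N_\alpha(\bar\alpha)\neq0$.*

*(b) Up to a scalar, $N_\alpha$ is the unique element of $\operatorname{span}\{x^\gamma:\gamma\trianglelefteq\alpha\}$ vanishing at all $\bar\beta$ with $\beta\triangleleft\alpha$. Its coefficient of $x^\alpha$ is nonzero.*

*(c) $G_\alpha$ is a linear combination of the $N_\gamma$ with $\gamma\in W_0\alpha$ and $\gamma\succeq\alpha$. In particular, $G_\alpha(\bar\beta)=0$ unless $\alpha\preceq\beta$. For $\alpha\in\mathbb N^n$ we have $G_\alpha=N_\alpha/N_\alpha(\bar\alpha)$.*

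Let $E_\alpha$ be the monic nonsymmetric Koornwinder polynomial of [S3], with generic parameters $q,t$ and $(a,a_2,a_3,a_4)$. The latter four are Sahi's $(a,b,c,d)$. A tilde denotes passage to the dual parameters $\tilde a=(aa_2a_3a_4/q)^{1/2}$, $\tilde a_j=aa_j/\tilde a$. Thus $\tilde\alpha$ is the node $\bar\alpha$ with $a$ replaced by $\tilde a$. Let $N_\gamma^\circ$ be the monic multiple of $N_\gamma$ with $q,t,a$ inverted.

**Theorem 3 (binomial formula).**

$$\frac{E_\alpha(x)}{E_\alpha(\bar0^{-1})}=\sum_{\gamma\preceq\alpha}\frac{\tilde N^\circ_\gamma(\tilde\alpha^{-1})}{\tilde N^\circ_\gamma(\tilde\gamma^{-1})}\cdot\frac{N_\gamma^\circ(x)}{E_\gamma(\bar0^{-1})}.$$

We derive these results from an elliptic theorem with two more parameters. Let $p,q,t,a,c\in\mathbb C^*$ be multiplicatively independent, with $|p|<1$. Put

$$\theta(z)=\prod_{j\ge0}(1-p^jz)(1-p^{j+1}/z),\qquad\sigma_z(r)=\frac{\theta(zr)}{\theta(z)\theta(r)},\qquad \hat\alpha_i=c^{-\epsilon_i}\bar\alpha_i,\qquad b=\frac{c^2}{at^{n-1}}.$$

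The points $\hat\alpha$ satisfy (2) with $a$ replaced by $a/c$. For $0<i<n$ define

$$R_i(z)=\theta(t)\big[\sigma_t(x_{i+1}/x_i)\,s_i-\sigma_z(x_{i+1}/x_i)\big],$$

and put

$$S_0(y)=\frac{\theta(cy_1/x_1)}{\theta(c/(qx_1y_1))},\qquad S_i(y)=R_i(y_i/y_{i+1}),\qquad S_n(y)=\frac{\theta(cx_n/y_n)}{\theta(cx_ny_n)}.$$

**Theorem 4 (elliptic level).** *There is a unique family of meromorphic functions $F_\alpha(x)$ with $F_0=1$ and $F_{s_i\alpha}=S_i(\hat\alpha)F_\alpha$ for every ascent $i$. These functions are regular at all nodes and have the following properties.*

*(a) The function $\theta(ax_n)\theta(c\hat\alpha_n/x_n)F_\alpha$ is $s_n$-invariant, and $\theta(bx_1)^{-1}\theta(cx_1/\hat\alpha_1)F_\alpha$ is $s_0$-invariant.*

*(b) $F_\alpha(\bar\beta)=0$ unless $\alpha\preceq\beta$.*

*(c) If $\alpha\preceq\beta$, then $F_\alpha(\bar\beta)$ is not identically zero as a function of the parameters.*

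The converse (c) concerns generic parameters. I do not claim it for the specializations $N_\alpha$ or for $G_\alpha$.

Construction by intertwiners is the method of Knop and Sahi. The boundary factors were suggested by the one-variable case of Rains's interpolation kernel [R3]. The product formula in §5 is modelled on the Cauchy case of the symmetric theory [R2], and §7 follows Okounkov's duality argument [Ok]. We use standard facts on Coxeter groups [BB].

## 2. Operator identities

We use $\theta(pz)=\theta(1/z)=-z^{-1}\theta(z)$, which gives $\sigma_z(pr)=z^{-1}\sigma_z(r)$.

Up to a scalar, $R_i$ is the Shibukawa–Ueno operator. It satisfies the Yang–Baxter equation [SU]

$$R_i(w)R_{i+1}(zw)R_i(z)=R_{i+1}(z)R_i(zw)R_{i+1}(w). \tag{5}$$

It also satisfies

$$R_i(1/z)R_i(z)=\frac{\theta(tz)\theta(t/z)}{\theta(z)\theta(1/z)}. \tag{6}$$

This follows from $\sigma_z(1/r)=-\sigma_{1/z}(r)$ and the Weierstrass identity $\sigma_t(r)\sigma_t(1/r)-\sigma_z(r)\sigma_z(1/r)=\sigma_t(z)\sigma_t(1/z)$.

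In the next two lemmas, $R(z)$ acts in the variables $x_1,x_2$, the operator $s$ swaps them, and $r=x_2/x_1$.

**Lemma 5.** *Put $K_u(x)=\theta(cx/u)/\theta(cxu)$. Then*

$$R(u/v)K_u(x_2)R(uv)K_v(x_2)=K_v(x_2)R(uv)K_u(x_2)R(u/v).$$

*Proof.* Expand both sides in the form $f+gs$. The terms without $s$ agree. The terms with $s$ agree if

$$\varphi(c)=\big[\sigma_{uv}(1/r)K_u(x_1)+\sigma_{u/v}(r)K_u(x_2)\big]K_v(x_1)-(x_1\leftrightarrow x_2)$$

vanishes. Take $u,v,x_1,x_2$ generic. Then $\varphi(pc)=u^2v^2\varphi(c)$. Modulo $p^{\mathbb Z}$, the only possible poles are simple and lie at $cx_ju=1$ or $cx_jv=1$.

At $cx_1u=1$ the residue vanishes because

$$\sigma_{uv}(1/r)K_v(x_1)=\sigma_{u/v}(1/r)K_v(x_2)=-\frac{\theta(uv/r)}{uv\,\theta(1/r)\theta(v/u)}.$$

At $cx_1v=1$ it vanishes because

$$\sigma_{u/v}(r)K_u(x_2)=-\sigma_{uv}(1/r)K_u(x_1)=\frac{\theta(uv/r)}{uv\,\theta(1/r)\theta(u/v)}.$$

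The other two residues vanish by antisymmetry. So $\varphi$ is holomorphic on $\mathbb C^*$. Since $u^2v^2\notin p^{\mathbb Z}$, all its Laurent coefficients are zero. ∎

**Lemma 6.** *(a) Put $M(w,v)=\theta(cw/x_2)\,R(w/v)\,\theta(cw/x_1)^{-1}$. As operators,*

$$M(w,v)\,\theta(cu/x_1)=\theta(cu/x_2)R(u/v)+\kappa_{u,v,w}(x_1)\,\theta(cv/x_2),$$

*where $\kappa_{u,v,w}(x)=\theta(t)\,\theta(u/w)\,\sigma_{u/v}(cw/x)/\theta(v/w)$.*

*(b) Put $L(u,v)=\theta(cux_2)^{-1}R(u/v)\,\theta(cvx_2)$. Then*

$$L(u,w)-\frac{\theta(cwx_1)}{\theta(cvx_1)}L(u,v)$$

*is multiplication by a function of $x_1$ alone.*

*Proof.* In both parts the coefficients of $s$ match. What remains is to study, respectively,

$$\frac{1}{\theta(cv/x_2)}\Big[\sigma_{u/v}(r)\theta(cu/x_2)-\frac{\theta(cu/x_1)}{\theta(cw/x_1)}\sigma_{w/v}(r)\theta(cw/x_2)\Big]$$

and

$$\frac{1}{\theta(cux_2)}\Big[\sigma_{u/w}(r)\theta(cwx_2)-\frac{\theta(cwx_1)}{\theta(cvx_1)}\sigma_{u/v}(r)\theta(cvx_2)\Big].$$

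Each is invariant under $x_2\mapsto px_2$, and in each the poles at $x_2=x_1$ cancel. So each is elliptic in $x_2$ with at most one simple pole, hence constant in $x_2$. Setting $x_2=cw$ in the first gives $\kappa_{u,v,w}(x_1)/\theta(t)$. ∎

**Mirror identities.** Substitute $x_j\mapsto q^{-1/2}/x_{n+1-j}$ and $y_j\mapsto q^{-1/2}/y_{n+1-j}$. This exchanges $s_i$ with $s_{n-i}$ and $S_i$ with $S_{n-i}$, for $0\le i\le n$. It sends $\theta(cy_j/x_j)$ to $\theta(cx_{n+1-j}/y_{n+1-j})$. So each identity above has a mirror image.

## 3. Construction and proof of Theorem 4(a)

For a reduced word $w=s_{i_l}\cdots s_{i_1}$ put

$$S_w(y)=S_{i_l}(s_{i_{l-1}}\cdots s_{i_1}y)\cdots S_{i_2}(s_{i_1}y)\,S_{i_1}(y).$$

The braid relations hold by (5), Lemma 5 and its mirror image, and because operators in disjoint variables commute. So $S_w$ depends only on $w$. It is regular at every $y\in W\hat0$, since $y_i/y_j\notin p^{\mathbb Z}$ there for $i\ne j$.

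Define $F_\alpha=S_{u_\alpha}(\hat0)1$. This is the required family. Each $F_\alpha$ is regular on $W\bar0$: every $x$-dependent denominator in the recursion is either $\theta(x_{i+1}/x_i)$ or has an argument containing $c^2$.

For all $\alpha$ and $0<i<n$ we have

$$S_i(\hat\alpha)F_\alpha=\rho_{\alpha,i}F_{s_i\alpha},\qquad \rho_{\alpha,i}\in\mathbb C,\quad\rho_{\alpha,i}=0\iff\alpha_i=\alpha_{i+1}. \tag{7}$$

For unequal entries this is the recursion together with (6). For equal entries, Deodhar's lemma gives $s_iu_\alpha=u_\alpha s_j$ with $1\le j\le n$, both products being length-additive. Here $j\neq n$, because $s_i$ and $s_n$ are not conjugate. Thus $S_i(\hat\alpha)F_\alpha=S_{u_\alpha}(s_j\hat0)R_j(t)1=0$.

Put

$$h^i_\alpha=\theta(c\hat\alpha_i/x_i)F_\alpha,\qquad \check h^i_\alpha=\theta(cx_i/\hat\alpha_i)F_\alpha .$$

The recursion gives

$$h^1_{s_0\alpha}=h^1_\alpha,\qquad\check h^n_{s_n\alpha}=\check h^n_\alpha. \tag{8}$$

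Let $M_i$ be $M$ acting in $x_i,x_{i+1}$. Lemma 6(a) and (7) give the key relation

$$M_i(w,\hat\gamma_{i+1})\,h^i_\gamma=\rho_{\gamma,i}\,h^{i+1}_{s_i\gamma}+\kappa_{\hat\gamma_i,\hat\gamma_{i+1},w}(x_i)\,h^{i+1}_\gamma. \tag{9}$$

Its mirror image carries $\check h^{i+1}_\gamma$ to a combination of $\check h^i_{s_i\gamma}$ and $\check h^i_\gamma$, with coefficients depending only on $x_{i+1}$.

**The $s_n$-invariance.** Put $g_\alpha=F_\alpha/\theta(c\hat\alpha_nx_n)$, so that $g_{s_n\alpha}=g_\alpha$. We must show that $\theta(ax_n)h^n_\alpha$, or equivalently $\theta(ax_n)g_\alpha$, is $s_n$-invariant.

We use lexicographic induction on $(d(\alpha),\ell(\alpha))$. For $\alpha=0$ we have $\theta(ax_n)h_0^n=\theta(ax_n)\theta(a/x_n)$. If $\alpha_n>0$, use $g_\alpha=g_{s_n\alpha}$. If $\alpha$ has a descent $i\le n-2$, use that $S_i$ commutes with $s_n$ and with functions of $x_n$.

Otherwise $0\le\alpha_1\le\dots\le\alpha_{n-1}$ and $\alpha_n\le0$, and there are two cases.

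*Case $\alpha_n<0$.* Then $\alpha=s_{n-1}\cdots s_1s_0\beta$ along a chain of ascents, with $d(\beta)<d(\alpha)$. Put $w=\hat\alpha_n$. The recursion and (8) give

$$h^n_\alpha=M_{n-1}(w,\hat\beta_n)\cdots M_1(w,\hat\beta_2)\,h^1_\beta .$$

Apply (9) repeatedly. This is allowed because both terms on the right of (9) have the same coordinates $\hat\gamma_j$ for $j>i+1$, and later operators commute with functions of $x_1,\dots,x_i$. We obtain a combination of the $h^n_\gamma$, with $\gamma$ a permutation of $\beta$ and with coefficients independent of $x_n$. Induction applies.

*Case $\alpha=(\dots,m,0)$ with $m>0$.* Let $\beta=s_{n-1}\alpha$ and $\gamma=s_n\beta$. Write $\hat\beta=(\dots,u,w)$ and $\hat\gamma=(\dots,u,v)$. With $L$ acting in $x_{n-1},x_n$, we have

$$g_\alpha=L(u,w)g_\beta=L(u,w)g_\gamma,\qquad L(u,v)g_\gamma=\rho_{\gamma,n-1}\,g_{s_{n-1}\gamma}.$$

By Lemma 6(b), $g_\alpha$ is a combination of $g_\gamma$ and $g_{s_{n-1}\gamma}$ with coefficients depending only on $x_{n-1}$. Since $d(\gamma)<d(\alpha)$, induction applies.

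**The $s_0$-invariance.** Use the mirror identities, with $\check h$ in place of $h$ and $\theta(bx_1)^{-1}$ in place of $\theta(ax_n)$. The particular weight matters only for $\alpha=0$, where $\theta(bx_1)^{-1}\check h^1_0=1$.

Descents $i=0$ and $i\ge2$ are immediate as before. Otherwise $\alpha_1\ge0$ and $\alpha_2\le\dots\le\alpha_n\le0$. If $\alpha_1>0$, then $\alpha=s_1\cdots s_n\beta$ along ascents, and the mirror of the first case applies. If $\alpha=(0,-m,\dots)$ with $m>0$, the mirror of the second case applies with $\beta=s_1\alpha$ and $\gamma=s_0\beta$. ∎

## 4. Proof of Theorem 4(b)

By (2), the coefficient of $s_i$ in $R_i(z)$ vanishes at $\bar\beta$ exactly when $\beta_i=\beta_{i+1}$. So $R_i(z)$ acts on functions on the set of nodes.

**Lemma 7.** *If $d(\alpha)>d(\beta)$, then $F_\alpha(\bar\beta)=0$.*

*Proof.* We use induction on $\ell(\beta)$. For $\beta=0$, every chain of ascents from $0$ starts with $s_0$. The function $F_{s_00}$ vanishes at $\bar0$, and all later steps preserve this.

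Now let $i$ be a descent of $\beta$. If $0<i<n$, evaluate (7) at $\overline{s_i\beta}$. This expresses $F_\alpha(\bar\beta)$ through the values of $F_\alpha$ and $F_{s_i\alpha}$ at $\overline{s_i\beta}$, which are zero.

If $i\in\{0,n\}$, let $\alpha'$ be the shorter of $\alpha$ and $s_i\alpha$. Then $F_\alpha(\bar\beta)$ is a multiple of $F_{\alpha'}(\bar\beta)$. The factor multiplying $F_{\alpha'}$ in Theorem 4(a) is regular at all nodes and nonzero at $\bar\beta$. So $F_{\alpha'}(\bar\beta)$ is a multiple of $F_{\alpha'}(\overline{s_i\beta})$. This is zero because $d(\alpha')\ge d(\alpha)-1>d(s_i\beta)$. ∎

Fix $\beta$, and restrict all functions to the finite set $\mathcal O$ of nodes of permutations of $\beta$. Let $\mathcal A_i$ be the ring of functions on $\mathcal O$ that depend only on $x_1,\dots,x_i$. Let $Q_i(\alpha)$ be the $\mathcal A_{i-1}$-span of the $h^i_\gamma$ with

$$\gamma\succeq\alpha,\qquad\gamma_i<0,\qquad\hat\gamma_j=\hat\alpha_j\ \text{ for }j>i. \tag{10}$$

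Note that $\hat\gamma_j$ determines both the entry $\gamma_j$ and its rank.

**Lemma 8.** *For all $\alpha$ and $i$ we have $h^i_\alpha\in Q_i(\alpha)$.*

*Proof.* This is trivial when $\alpha_i<0$, and for $i=1$ it follows from (8). Assume it for $i$. We prove it for $i+1$ by downward induction on $\|\alpha\|$, the sum of the occupied sites. For large $\|\alpha\|$, Lemma 7 gives $h_\alpha^{i+1}=0$ on $\mathcal O$.

We may assume $\alpha_{i+1}\ge0$. For generic $w$, the operator $M_i(w,\cdot)$ acts on functions on $\mathcal O$ and commutes with $\mathcal A_{i-1}$.

*Step 1. If $\delta\in\{\alpha,s_i\alpha\}$ and $\delta_i\ge0$, then $M_i(w,\hat\delta_{i+1})h^i_\delta\in Q_{i+1}(\alpha)$.*

Expand $h^i_\delta\in Q_i(\delta)$ and apply (9). We get an $\mathcal A_i$-combination of terms $h^{i+1}_\gamma$ and $h^{i+1}_{s_i\gamma}$, where $\gamma$ satisfies (10) for $\delta$. Since $\gamma_i<0\le\delta_i$,

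$$\|s_i\gamma\|\ge\|\gamma\|>\|\delta\|\ge\|\alpha\| .$$

By induction these terms lie in $Q_{i+1}(\gamma)$ and $Q_{i+1}(s_i\gamma)$. The coordinates $j>i+1$ are unchanged throughout. So it suffices to show that if $\eta_{i+1}<0$, and $\eta\succeq\gamma$ or $\eta\succeq s_i\gamma$, then $\eta\succeq\alpha$.

Suppose $\alpha_i\ge0$. Then $\gamma_i<0\le\gamma_{i+1}$, so $s_i\gamma\succeq\gamma\succeq\delta$ and $\eta\succeq\delta$. If $\delta=\alpha$ we are done. Otherwise only one particle is higher in $\alpha$ than in $\delta$, and it is higher by one site. In $\delta$ it occupies $Y(\delta_{i+1},i+1)$. This site is empty in $\eta$, because $\eta_{i+1}<0\le\delta_{i+1}$. So the particle of the same rank in $\eta$ is strictly higher, and $\eta\succeq\alpha$.

Suppose $\alpha_i<0$. Then $\delta=s_i\alpha\succeq\alpha$, so $\gamma\succeq\alpha$. Passing from $\gamma$ to $s_i\gamma$ can lower only the particle in position $i+1$, and only by one site. That particle has the same site and rank as in $\delta$, where it is one site higher than in $\alpha$. So $s_i\gamma\succeq\alpha$ too. This proves Step 1.

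*Step 2. We solve (9) for $h^{i+1}_\alpha$.* Write $(u,v)=(\hat\alpha_i,\hat\alpha_{i+1})$.

If $\alpha_i<0$, take $\delta=s_i\alpha$. Then $h^{i+1}_\delta\in Q_{i+1}(\alpha)$ by definition, and $\rho_{\delta,i}\ne0$. So Step 1 and (9) give $h^{i+1}_\alpha\in Q_{i+1}(\alpha)$.

If $\alpha_i=\alpha_{i+1}$, Step 1 gives $\kappa_{u,v,w}(x_i)h^{i+1}_\alpha\in Q_{i+1}(\alpha)$. For generic $w$ the coefficient is a unit of $\mathcal A_i$.

If $0\le\alpha_i\ne\alpha_{i+1}$, use both choices of $\delta$, with parameters $w$ and $w'$. This gives two combinations of $h^{i+1}_\alpha$ and $h^{i+1}_{s_i\alpha}$ in $Q_{i+1}(\alpha)$, with determinant

$$\kappa_{u,v,w}(x_i)\,\kappa_{v,u,w'}(x_i)-\rho_{\alpha,i}\,\rho_{s_i\alpha,i}.$$

For fixed $x$, the function $w\mapsto\kappa_{u,v,w}(x)$ is nonzero, and it has a pole at $w=v$ unless $\theta(cu/x)=0$. Since $\theta(cu/x)$ and $\theta(cv/x)$ have no common zero, the determinant is nonconstant in $(w,w')$ at every point of $\mathcal O$. For generic $(w,w')$ it is therefore a unit of $\mathcal A_i$. ∎

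Lemma 8 shows:

(i) If $\alpha_i\ge0$, then $\theta(\bar\alpha_i/\bar\beta_i)F_\alpha(\bar\beta)$ is a linear combination of the $F_\gamma(\bar\beta)$ with $\gamma\succ\alpha$.

Its proof used only (8), (9), Lemma 7 and the rule for how particles move. These remain valid if we replace $h$ by $\check h$, exchange left with right, and exchange "negative" with "nonnegative". So we also have:

(ii) If $\alpha_i<0$, then $\theta(\bar\beta_i/\bar\alpha_i)F_\alpha(\bar\beta)$ is a linear combination of the $F_\gamma(\bar\beta)$ with $\gamma\succ\alpha$.

Now suppose $F_\alpha(\bar\beta)\ne0$. By Lemma 7 there is a $\preceq$-maximal $\alpha'\succeq\alpha$ with $F_{\alpha'}(\bar\beta)\ne0$. By (i) and (ii), $\bar\alpha'_i=\bar\beta_i$ for every $i$. Thus $\beta=\alpha'\succeq\alpha$. ∎

## 5. Proof of Theorem 4(c)

All coefficients of the recursion are continuous at $p=0$. There $\theta(z)=1-z$ and

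$$R_i(z)=H_i+\frac{(t-1)z}{1-z}. \tag{11}$$

So at $p=0$, $F_\alpha$ is a rational function of $x$ and $c^2$ over $\mathbb Q(q,t,a)$, and parts (a) and (b) still hold. It suffices to prove nonvanishing at $p=0$ and $c^2=1/t$, where $b=1/(at^n)$.

**Regularity.** We first show that $F_\alpha$ is jointly regular at $(x,c^2)=(x^*,1/t)$ for every $x^*\in W\bar0$. The coordinates of $x^*$ have the form $q^m(at^k)^{\pm1}$, with distinct $k\le n-1$. Call a coordinate *positive* or *negative* according to this sign. The middle steps of the recursion clearly preserve regularity.

For a step $i=0$, part (a) gives

$$\frac{F_\alpha}{\theta(c^2/(qx_1\bar\alpha_1))}=\frac{\theta(bx_1)\;s_0F_\alpha}{\theta(b/(qx_1))\,\theta(c^2x_1/\bar\alpha_1)}.$$

The left side is regular if $x_1^*$ is positive, because of the power of $a$. The right side is regular if $x_1^*$ is negative, by the power of $a$ and because $b/(qx_1^*)\in q^{\mathbb Z}t^{k-n}$.

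For a step $i=n$, part (a) gives

$$\frac{F_\alpha}{\theta(c^2\bar\alpha_nx_n)}=\frac{\theta(a/x_n)\;s_nF_\alpha}{\theta(ax_n)\,\theta(c^2\bar\alpha_n/x_n)}.$$

The left side is regular if $x_n^*$ is negative, and the right side if it is positive. This proves regularity by induction. So we may set $c^2=1/t$ before evaluating at a node.

**A product formula.** Fix a large multiple $J$ of $n$. Let $C_\alpha$ be the product, over all sites $Y(m,j)<J$ that are empty in $\alpha$, of

$$x_j-q^m(at^k)^{\pm1}.$$

Here $k$ is the number of particles of $\alpha$ below that site, and the sign is $+$ exactly when $m\ge0$. We claim that at $c^2=1/t$, $F_\alpha$ is a nonzero constant times $C_\alpha/C_0$.

An ascent $i=0$ multiplies $C_\alpha$ by $(x_1-\bar\alpha_1)/(x_1-1/(qt\bar\alpha_1))$. An ascent $i=n$ multiplies it by $(x_n-\bar\alpha_n)/(x_n-t/\bar\alpha_n)$. Up to nonzero constants, these ratios are $S_0(\hat\alpha)$ and $S_n(\hat\alpha)$.

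For an ascent $0<i<n$, put $U=c\hat\alpha_i$ and $V=c\hat\alpha_{i+1}$. The empty sites $Y(\alpha_{i+1},i)$ and $Y(\alpha_i,i+1)$ contribute $(x_i-tV)(x_{i+1}-U)$, for all signs of the entries. In $C_{s_i\alpha}$ this is replaced by $(x_i-tU)(x_{i+1}-V)$. The product of the other factors is unchanged and is symmetric in $x_i,x_{i+1}$. By (11),

$$R_i(U/V)\,(x_i-tV)(x_{i+1}-U)=\frac{tV-U}{V-U}\,(x_i-tU)(x_{i+1}-V).$$

This proves the claim.

All factors of $C_0$ have $k=n$, so $C_0(\bar\beta)\ne0$. A factor of $C_\alpha$ vanishes at $\bar\beta$ only if the particle of rank $k$ in $\beta$ occupies the corresponding site. The particle of rank $k$ in $\alpha$ lies above that site, so this is impossible when $\alpha\preceq\beta$. ∎

## 6. Proofs of Theorems 1 and 2

Put $p=0$ and let $c\to0$. At a middle ascent, $\hat\alpha_i/\hat\alpha_{i+1}$ tends to $0$ if $\alpha_i<0\le\alpha_{i+1}$, and equals $\bar\alpha_i/\bar\alpha_{i+1}$ otherwise. By (11), the recursion for $F_\alpha$ tends to the recursion of Theorem 1.

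So $N_\alpha$ exists, and $N_\alpha(\bar\beta)=0$ unless $\alpha\preceq\beta$. Theorem 4(a) becomes

$$D_n^+(1-\xi_n^+(\alpha)/x_n)N_\alpha=0,\qquad D_1^-(1-\xi_1^-(\alpha)x_1)N_\alpha=0. \tag{12}$$

**Diagonal values.** Let $i$ be an ascent of $\alpha$. For $0<i<n$ put $\zeta=\bar\alpha_i/\bar\alpha_{i+1}$. In the four cases of Theorem 1, $N_{s_i\alpha}(\overline{s_i\alpha})$ equals $N_\alpha(\bar\alpha)$ times, respectively,

$$1-q\bar\alpha_1^2,\qquad\frac{(1-\bar\alpha_n^{-2})(1-a\bar\alpha_n)}{1-a/\bar\alpha_n},\qquad\frac{t(\zeta-1)}{\zeta-t},\qquad\frac{1-t\zeta}{1-\zeta}.$$

The first two follow from the recursion and (12). For the last two, invert the recursion, evaluate at $\bar\alpha$, and use $N_{s_i\alpha}(\bar\alpha)=0$. All four factors are nonzero. This proves Theorem 2(a), and shows that the $N_\alpha$ are linearly independent.

**Triangularity.** Let $\le_B$ be the Bruhat order on $W/W_0=\mathbb Z^n$. A downward step reflects $\gamma$ in a hyperplane separating it from the alcove. We use three standard consequences.

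1. If $i$ is an ascent of $\alpha$ and $\gamma\le_B\alpha$, then both $\gamma$ and $s_i\gamma$ are $\le_B s_i\alpha$.
2. For $1\le i\le n$, lattice points strictly between $\gamma$ and $s_i\gamma$ are $\le_B\gamma$.
3. $\gamma\le_B\alpha$ implies $\gamma\trianglelefteq\alpha$. Indeed, a downward step in a linear hyperplane subtracts a positive multiple of a positive root, and any other downward step strictly lowers $\gamma^+$.

We show by induction that $N_\alpha\in\operatorname{span}\{x^\gamma:\gamma\le_B\alpha\}$.

For a middle step, $H_ix^\gamma$ involves only exponents on the segment from $\gamma$ to $s_i\gamma$, so facts 1 and 2 apply.

For $i=0$, (12) says that $N_\alpha$ is $s_0$-invariant. So its set of exponents is stable under $\gamma_1\mapsto-\gamma_1$. The exponents of $x_1^{-1}N_\alpha$ are therefore the $s_0$-images of those of $N_\alpha$, and fact 1 applies.

For $i=n$, $(1-ax_n)N_\alpha$ is $s_n$-invariant. So, with the other exponents fixed, the extreme exponents of $x_n$ in $N_\alpha$ are $-k-1$ and $k$ for some $k\ge0$. Those of $N_{s_n\alpha}$ then lie in $[-k-1,k+1]$, and facts 1 and 2 apply.

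By fact 3 and linear independence, $\{N_\gamma:\gamma\trianglelefteq\alpha\}$ is a basis of the finite-dimensional space $\operatorname{span}\{x^\gamma:\gamma\trianglelefteq\alpha\}$. So the leading coefficients are nonzero, and the $N_\alpha$ form a basis of $\mathcal P$.

Next, $\gamma\preceq\beta$ implies $\gamma\trianglelefteq\beta$. This is clear if $\gamma^+\ne\beta^+$. Otherwise each particle keeps its absolute value $m$ and moves forward along

$$-me_1,\dots,-me_n,\ me_n,\dots,me_1,$$

which weakly increases all partial sums. Hence the matrix $(N_\gamma(\bar\beta))$ is $\trianglelefteq$-triangular with nonzero diagonal. This proves Theorem 2(b).

**Proof of Theorem 2(c).** The matrix $U=(N_\gamma(\bar\beta))_{\gamma,\beta\in W_0\alpha}$ is invertible and is supported on pairs $\gamma\preceq\beta$. So $U^{-1}$ is supported on such pairs too.

For $\gamma\in W_0\alpha$, the polynomial $N_\gamma$ involves only monomials $x^\delta$ with $|\delta|\le|\alpha|$. It vanishes at $\bar\beta$ whenever $|\beta|\le|\alpha|$ and $\beta\notin W_0\alpha$. Therefore $\sum_\gamma(U^{-1})_{\alpha\gamma}N_\gamma$ has the defining properties of $G_\alpha$.

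If $\alpha\in\mathbb N^n$, then $\|\alpha\|$ is maximal on $W_0\alpha$, so only $\gamma=\alpha$ occurs. ∎

**The equations (4).** For $0<i<n$, the recursion, (6), (7) and $H_i\bar H_i=t$ give

$$H_iN_\alpha=AN_\alpha+BN_{s_i\alpha}$$

with constants $A,B$, where $B=0$ if $\alpha_i=\alpha_{i+1}$, and

$$A=\begin{cases}0,&\alpha_i<0\le\alpha_{i+1},\\ t-1,&\alpha_{i+1}<0\le\alpha_i,\\ (t-1)\bar\alpha_i/(\bar\alpha_i-\bar\alpha_{i+1}),&\text{otherwise.}\end{cases}$$

In each case

$$(A+1-t)\,\xi_i^+(\alpha)=A\,\xi_{i+1}^+(\alpha),\qquad(A+1-t)\,\xi_{i+1}^-(\alpha)=A\,\xi_i^-(\alpha).$$

Define linear maps by $Z_i^\pm N_\alpha=(1-\xi_i^\pm(\alpha)x_i^{\mp1})N_\alpha$. By (3), the two relations above give

$$H_iZ_i^+=Z_{i+1}^+H_i,\qquad H_iZ_{i+1}^-=Z_i^-H_i .$$

Using (12), we get

$$D_i^+Z_i^+=D_n^+Z_n^+H_{n-1}\cdots H_i=0,\qquad D_i^-Z_i^-=D_1^-Z_1^-H_1\cdots H_{i-1}=0 .$$

This is (4) for $f=N_\alpha$.

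**The operators $\Xi_i^\pm$.** If $f$ satisfies (4), then $g=\xi_i^\pm(\alpha)f$ satisfies the two conditions of Theorem 1(b), because $\xi_i^+\xi_i^-=0$. Since the $N_\alpha$ span $\mathcal P$, a solution $g$ exists for every $f$.

For uniqueness, suppose $g\neq0$ and $D_i^\pm(x_i^{\mp1}g)=D_i^\mp g=0$. Rescale $g$ so that it is regular and nonzero at $t=1$, and set $t=1$. Then $H_j=s_j$.

For $f\ne0$, let $\nu(f)$ be the sum of the highest and lowest exponents of $x_i$ in $f$. At $t=1$, $D_i^-f=0$ forces $\nu(f)=0$, and $D_i^+f=0$ forces $\nu(f)=-1$. But $\nu(x_i^{\mp1}g)-\nu(g)=\mp2$. This is a contradiction.

So $\Xi_i^\pm$ is well defined, and every solution of (4) is a joint eigenvector with eigenvalues $\xi_i^\pm(\alpha)$. In particular, the operators are diagonal in the basis $N_\alpha$, so they commute. The joint eigenvalues determine $\alpha$, which gives the uniqueness in Theorem 1(a). ∎

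**Remark.** For $n=1$ and $m\ge0$, both $N_m$ and $G_m$ are multiples of $(a/x;q)_m(qax;q)_m$. Suppose a difference-reflection operator with rational coefficients has all of these as eigenfunctions. Since they are $s_0$-invariant, it acts on them as $f\mapsto\sum_kc_k(x)f(q^kx)$, a finite sum.

If the largest $k$ with $c_k\ne0$ is positive, evaluating at $x=aq^{m-k}$ gives $c_k(aq^{m-k})=0$ for all large $m$. This is impossible. The points $x=q^{-m-1-k}/a$ exclude negative $k$ in the same way. So all the eigenvalues coincide. Compare the symmetric result in [Ok].

## 7. Proof of Theorem 3

We use the following published facts.

- $E_\alpha\in x^\alpha+\operatorname{span}\{x^\gamma:\gamma\triangleleft\alpha\}$, and $E_\alpha(\bar0^{-1})\ne0$. See [St], and [NS] for $n=1$.
- Duality [S3, Theorem 7.4]:

$$\frac{E_\alpha(\bar\beta^{-1})}{E_\alpha(\bar0^{-1})}=\frac{\tilde E_\beta(\tilde\alpha^{-1})}{\tilde E_\beta(\tilde0^{-1})}.$$

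Index all matrices by a finite $\trianglelefteq$-lower set containing the given $\alpha$, with a total order refining $\trianglelefteq$. By Theorem 2(b),

$$E_\alpha/E_\alpha(\bar0^{-1})=\sum_\gamma T_{\alpha\gamma}N^\circ_\gamma,$$

where $T$ is lower triangular and $T_{\gamma\gamma}=1/E_\gamma(\bar0^{-1})$. The matrix $U_{\gamma\beta}=N^\circ_\gamma(\bar\beta^{-1})$ is upper triangular and invertible.

Duality says $TU=(\tilde T\tilde U)^{\mathsf T}$. Hence

$$(\tilde U^{\mathsf T})^{-1}T=\tilde T^{\mathsf T}U^{-1}$$

is both lower and upper triangular, so it is diagonal. Therefore $T_{\alpha\gamma}=\tilde U_{\gamma\alpha}T_{\gamma\gamma}/\tilde U_{\gamma\gamma}$. By Theorem 2(a), this vanishes unless $\gamma\preceq\alpha$. ∎

## 8. Knop's theorems as a limit

Let $\lambda\in\mathbb N^n$ and $\tau=at^{n-1}$, so that $\bar\lambda=\tau\lambda^\natural$. Every $\lambda$ is reached from $0$ by middle ascents within $\mathbb N^n$ and by moves $\lambda\mapsto(\lambda_2,\dots,\lambda_n,\lambda_1+1)$. The ascents act by invertible operators independent of $a$. By (3), a move acts on $N_\lambda$ by

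$$(x_n^{-1}-q\bar\lambda_1)\,\bar H_{n-1}\cdots\bar H_1\,(x_1-\bar\lambda_1).$$

Let $a\to\infty$ with $z$ generic. It follows that $N_\lambda=O(a^{2|\lambda|})$ on the orbit $W_0(\tau z)$, and that

$$e_\lambda(z)=\lim a^{-2|\lambda|}N_\lambda(\tau z)$$

is a nonzero polynomial of degree at most $|\lambda|$. By Theorem 2(a), $e_\lambda(\mu^\natural)=0$ unless $\lambda\preceq\mu$. So $e_\lambda$ is a multiple of $E^\natural_\lambda$, and we recover Knop's extra vanishing theorem.

Now put

$$f=H_1\cdots H_{i-1}N_\lambda,\qquad g=t^{1-i}\,\bar H_{n-1}\cdots\bar H_i\,(x_i-\bar\lambda_i)\,\bar H_{i-1}\cdots\bar H_1f .$$

By (3), equations (4) say that $f$ is $s_0$-invariant and that $(x_n^{-1}-a)g$ is $s_n$-invariant.

At points where $x_{j+1}/x_j=O(a^{-2})$ we have $\bar H_j=s_j+O(a^{-2})$. Use this to move the small coordinate of $s_n(\tau z)$ to the first position, and then use the $s_0$-invariance of $f$. This gives

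$$g(s_n(\tau z))=-t^{1-i}\,\tau\lambda_i^\natural\,f(\tau z_n/q,\tau z_1,\dots,\tau z_{n-1})+O(a^{2|\lambda|-1}).$$

The $s_n$-invariance reads

$$\big((\tau z_n)^{-1}-a\big)\,g(\tau z)=(\tau z_n-a)\,g(s_n(\tau z)).$$

Its leading term in $a$ is

$$\bar H_{n-1}\cdots\bar H_i\,(z_i-\lambda_i^\natural)\,e_\lambda=t^{n-i}\lambda_i^\natural\,\Phi H_1\cdots H_{i-1}e_\lambda .$$

Apply $H_i\cdots H_{n-1}$ and use $H_j\bar H_j=t$. After rearranging, the result is exactly (1). Thus Theorem 1 contains the main theorem of [Kn] as its limit $a\to\infty$.
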